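# A sharp scaling law for the strength of fiber bundles on weakly rewired lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of fiber bundles on rewired square lattices suggest that a finite asymptotic strength appears at a rewiring probability $p\approx0.02$, but they give no law for the strength as a function of $p$. Here we derive such a law, with proofs, for the history independent form of nearest neighbor load sharing. For every Weibull exponent and all small $p$, the strength of a large network lies between two constant multiples of $\sqrt{p/\ln(1/p)}$. A network of $N$ nodes reaches this value only when $\ln N=p^{-1/2+o(1)}$, so the boundary of the localized regime drifts with the system size. Near this boundary the strength is $(\ln N)^{-1+o(1)}$, far below that of the regular lattice. We also bound the strength of an arbitrary network from below in terms of the square root of its spectral gap.

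## Introduction

When an element of a loaded network fails, its neighbors take over its load and may fail in turn. Whether the cascade stops depends both on the strength of the elements and on the way they are connected. The fiber bundle model (FBM) isolates these two ingredients [1]. With equal load sharing a large bundle has a finite strength per fiber, whereas with localized load sharing (LLS) on a regular lattice the strength decays logarithmically with the size.

Random links change this picture. Mean field behavior of LLS bundles was observed on strongly randomized networks [2,3], and Batool et al. followed its onset on rewired square lattices [4]. Pál et al. then simulated up to $4\times10^6$ nodes [5]. They found a vanishing asymptotic strength for $p\lesssim0.02$ at Weibull exponent $m=1$, and fitted $\langle\sigma_c\rangle=\sigma_c(\infty,p)+AN^{-\alpha(p)}$ above this value. However, $\ln N$ changes by less than a factor of two over the simulated range. The behavior of the strength at small $p$, and the size needed to observe it, have remained undetermined.

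Here we answer both questions for the networks and threshold distributions of Ref. [5], with a version of the load sharing rule that has no memory of the order of failures. The lower bound on the strength follows from an energy balance. The matching upper bound follows from the growth of a planar crack through strong nodes and rewired links.

## Results

### Fiber bundle with nearest neighbor load sharing on a rewired lattice

Start from a periodic square lattice of $N=L^2$ nodes and remove each link independently with probability $p$. Restore the number of links by drawing independent uniform pairs of nodes, discarding draws that give a loop or an existing link. We call the new links shortcuts. As in Ref. [4], we keep the largest component, with node set $V$ and size $n$. The thresholds $\theta_v$ are independent of the network and of each other, with $P(\theta_v>x)=e^{-x^m}$ and $m>0$.

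Every node is fed an external load $\sigma$. A failed node passes all the load that reaches it to its intact neighbors, in equal parts. If it has none, it divides the load equally among its failed neighbors. These flows are recomputed after every failure.

To write this down, let $A\ne V$ be the failed set, and let $A^\circ$ consist of the failed nodes without intact neighbors. Put $\Delta h(u)=\sum_{x\sim u}[h(x)-h(u)]$. The load $h(u)$ that $u\in A^\circ$ sends along each link solves

$$\Delta h=-\sigma\ \text{ on }A^\circ,\qquad h=0\ \text{ elsewhere}.\tag{1}$$

If $n_u$ is the number of intact neighbors of $u$, an intact node $v$ carries

$$\sigma_v(A)=\sigma+\sum_{u\sim v,\ u\in A}\frac{\sigma+\Delta h(u)}{n_u}.\tag{2}$$

The set $A$ is stable if $\sigma_v(A)\le\theta_v$ for all $v\notin A$. Since load is conserved, stability implies

$$\sigma n\le\sum_{v\notin A}\theta_v.\tag{3}$$

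The load $\sigma_c$ of the catastrophic cascade is the largest load at which a stable set exists. It does not depend on the order in which overloaded nodes are removed (see Methods).

This rule differs from the algorithm of Refs. [4,5], in which a share of load is never reassigned once it has been handed over. It is related to the absorbing state rules of reliability theory [6] and to the soft membrane bundle [7]. All results below refer to Eqs. (1) and (2).

### Load bearing capacity and its size dependence

Throughout, $c$ and $C$ are positive constants that depend only on $m$ and may change from line to line.

**Theorem 1.** For every $m>0$ there are $p_0>0$ and $N_0$ such that, for all $0<p\le p_0$ and $N\ge N_0$,

$$c\left[\sqrt{\frac{p}{\ln(1/p)}}+\frac1{\ln N}\right]\le\langle\sigma_c(N,p)\rangle\le C\left[\sqrt{\frac{p}{\ln(1/p)}}+\frac{\ln(1/p)\,(\ln\ln N)^{1+1/m}}{\ln N}\right].\tag{4}$$

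In large systems the two bounds agree up to a constant factor:

$$\langle\sigma_c(N,p)\rangle\asymp\sqrt{\frac p{\ln(1/p)}}\qquad\text{for}\quad\ln N\ge p^{-1/2}[\ln(1/p)]^{5/2+1/m}.\tag{5}$$

Neither the exponent $1/2$ nor the logarithmic correction depends on the strength disorder. For $\ln N\le p^{-1/2}$, the lower bound exceeds the value (5) by a factor that diverges as $p\to0$. The crossover size therefore satisfies $\ln N_\times=p^{-1/2+o(1)}$.

The bounds are uniform, so $p$ may vary with $N$. For $p=(\ln N)^{-a}$ with fixed $a>0$ they give

$$\langle\sigma_c\rangle=(\ln N)^{-\mu+o(1)},\qquad\mu=\min(a/2,\,1).\tag{6}$$

For comparison, the regular lattice obeys

$$\langle\sigma_c(N,0)\rangle\ge c/\sqrt{\ln N}.\tag{7}$$

For $a>1$, rewiring thus lowers the strength by a diverging factor. In particular, the strength of a large system is a non-monotonic function of $p$ for every $m$. The simulations of Ref. [4] showed a dip only at weak disorder, starting from $m=10$.

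### Network structure and the spreading of damage

For a function $\varphi$ on a connected network, let $\mathcal E(\varphi)$ be the sum of $[\varphi(u)-\varphi(v)]^2$ over all links. Let $\Lambda$ be the largest number such that

$$\min_{\bar\varphi\in\mathbb R}\Big(\sum_v|\varphi(v)-\bar\varphi|\Big)^2\le\frac n\Lambda\,\mathcal E(\varphi)\qquad\text{for all }\varphi.\tag{8}$$

By the Cauchy–Schwarz inequality, $\Lambda$ is at least the spectral gap of $-\Delta$.

**Theorem 2.** On any connected network with $n\ge2$ nodes and third degree moment $\langle k^3\rangle$,

$$\langle\sigma_c\rangle\ge c\sqrt{\min(\Lambda,1)/\langle k^3\rangle}.\tag{9}$$

The proof of Theorem 1 rests on the following picture. A planar random walk needs about $\ln(1/p)/p$ steps to find a shortcut. This sets the value of $1/\Lambda$ and a screening length $R\sim\sqrt{\ln(1/p)/p}$. A crack of radius $R$ loses little load through shortcuts and puts a load of order $\sigma R$ on its edge. Once $\sigma R$ exceeds a constant, the crack spreads through the lattice. Removed links make such a crack easier to start, because they can enclose a funnel that concentrates load.

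## Discussion

In the model studied here, the change from localized behavior to a size independent strength is a crossover at $p=(\ln N)^{-2+o(1)}$. Because this boundary moves so slowly, it would resemble a fixed critical point over a narrow range of $\ln N$. The two effects of rewiring act at different stages: removed links help to nucleate a crack, while shortcuts determine the load at which it can propagate. Equation (9) also supplies a design criterion, since every bounded degree network with a gap bounded away from zero has a size independent minimum strength.

The results have limits. We have not proved Eq. (5) for the history dependent algorithm of Ref. [5], whose exponent could differ. The constants, including $p_0$, are not evaluated, so we make no numerical comparison with $p\approx0.02$. The bounds also leave open the correction exponent $\alpha$ and the cluster exponents measured in that work.

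## Methods

*Standard tools:* We write $B(x,r)$ for the nodes within Euclidean distance $r$ of a point $x$, and use the following known facts.

**(T1) Peierls estimate [8].** Divide the torus into a grid of blocks whose sides are at most a fixed power of $\ln N$. Suppose that blocks are bad with probability at most $q$, with a fixed range of dependence, and that $q$ is small. With probability at least $1-1/N$, every cluster of bad blocks, diagonal contacts included, has at most $C\ln N$ blocks. Filling in these clusters gives *holes*, and the blocks outside the holes form a connected set $U$ of good blocks. On this event, the size $\kappa$ of the hole containing a given block ($\kappa=0$ in $U$) satisfies $\langle\kappa^j\rangle\le C_jq$ for each $j\ge1$.

**(T2) Planar random walk estimates [9].**

- (a) The resistance between two nodes of a lattice rectangle with sides of order $\ell$ is at most $C\ln\ell$.
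- (b) A walk started within distance $\rho\ge1$ of a half plane travels a distance $d$ before entering it with probability at most $C\rho/d$.
- (c) For $1\le\rho\le d/100$, a walk started at distance $d/4+O(1)$ from $y$ hits $B(y,\rho)$ before leaving $B(y,d/2)$ with probability at most $C/\ln(d/\rho)$.
- (d) A walk started at the center of an open disc of radius $t$ exits at any given node at distance exactly $t$ with probability at least $c/t$.

**(T3) Expanders.** With probability tending to one, the random graph $G(\nu,2/\nu)$ contains a bounded degree expander on at least $\gamma\nu$ vertices, where the degree bound, the expansion and $\gamma>0$ are absolute constants (Ref. [10], Corollary 1). By Cheeger's inequality, this subgraph has spectral gap at least $c$.

**(T4) Cyclic ordering [11].** The vertices of a finite connected graph can be ordered cyclically so that consecutive ones are at graph distance at most three.

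*Independence of the order of failures:* Start a walker at each node. At a failed node the walker draws a random ordering of the neighbors and moves to the first intact one, or to the first one if none is intact. It stops at an intact node. Then $\sigma_v(A)/\sigma$ is the expected number of walkers that stop at $v$.

If $A\subset A'$ and $v\notin A'$, a walker that stops at $v$ under $A$ follows the same path under $A'$. Hence $\sigma_v(A)\le\sigma_v(A')$. A cascade therefore never leaves a stable set, and it destroys the network exactly when no stable set exists.

*Energy balance and proof of Theorem 2:* The argument is a discrete form of Griffith's energy balance [12]; see Ref. [7] for a fracture mechanics treatment of the soft membrane bundle. For $S\ne V$, let $h_S$ solve Eq. (1) with $S$ in place of $A^\circ$. It increases with $S$, and it maximizes $2\sigma\sum\varphi-\mathcal E(\varphi)$ over functions supported in $S$. The maximum equals

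$$\mathcal E(h_S)=\sigma^2T(S),\qquad T(S)=\max_{\operatorname{supp}\varphi\subset S}\frac{(\sum\varphi)^2}{\mathcal E(\varphi)}.$$

For a node $u\notin S$ of degree $k_u$, optimizing the trial function $h_S+t\mathbf 1_u$ over $t$ gives

$$\sigma^2T(S\cup\{u\})-\sigma^2T(S)\ge[\sigma+\Delta h_S(u)]^2/k_u.\tag{10}$$

Suppose that $A\ne V$ is reached from the intact state by removing overloaded nodes one at a time at fixed $\sigma$. Add the nodes of $A^\circ$ to $S$ one at a time, in the order in which they enter $A^\circ$. Let $F_u$ be the last, and hence largest, value of $\Delta h_S(u)$ while $u\notin S$.

By Eq. (10), the sum of $F_u^2/k_u$ over $A^\circ$ is at most $\sigma^2T(A^\circ)$. For $u\notin A^\circ$ we have $F_u^2/k_u\le\sum_{x\sim u}h_{A^\circ}(x)^2$, and these terms sum to at most $\mathcal E(h_{A^\circ})$. Thus

$$\sum_uF_u^2/k_u\le2\sigma^2T(A).$$

By Eq. (2), every failed node satisfies $\theta_v\le(1+k_v)\sigma+\sum_{u\sim v}F_u$. Put $w_v=(1+k_v)^2+\sum_{u\sim v}k_u^2$. Cauchy–Schwarz gives $\theta_v^2/w_v\le2\sigma^2+2\sum_{u\sim v}F_u^2/k_u^2$. Summing over $A$,

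$$\sum_{v\in A}\theta_v^2/w_v\le2\sigma^2|A|+4\sigma^2T(A).\tag{11}$$

If $\sigma>\sigma_c$, the cascade passes through a set with $|A|=\lfloor n/2\rfloor\ge n/3$. For $\varphi$ supported in this set and any $\bar\varphi$, we have $|\sum\varphi|\le2\sum|\varphi-\bar\varphi|$. Hence $T(A)\le4n/\Lambda$.

Since $\sum w_v\le5n\langle k^3\rangle$, at most $n/8$ nodes have $w_v>40\langle k^3\rangle$. Choose $t$ with $P(\theta\le t)=1/16$. With probability at least $1/2$, at most $n/8$ nodes have $\theta_v\le t$. The left side of Eq. (11) is then at least $nt^2/(480\langle k^3\rangle)$, which proves Eq. (9).

*Size dependent lower bounds:* Let $W=\{v:\theta_v\le t\}$, where now $P(\theta\le t)=q$ is a small constant. There are at most $4^j$ rooted plane trees with $j$ links. Each link of an embedded tree is a lattice link, with four choices, or a shortcut, with at most $N$ choices. Any $i$ given pairs are all shortcuts with probability at most $(5/N)^i$. Hence the cluster of $v$ in $W\cup\{v\}$ has more than $j$ nodes with probability at most $(36q)^j$.

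For $36q\le e^{-2}$, all these clusters have at most $1+\ln N$ nodes with probability at least $1-1/N$. Also $n\ge N/2$ with probability at least $1-Cp-1/N$, by (T1) with single nodes as blocks. On these events $W\cap V$ is stable at $\sigma=t/(1+\ln N)$. This gives the term $c/\ln N$ in Eq. (4).

For $p=0$ and small $q$, the same count shows that with probability $1-o(1)$ every connected set of at least $\ln N$ nodes has at least half of its nodes outside $W$. At $\sigma>\sigma_c$, take the first failed cluster $S$ to reach $\ln N$ nodes, so that $|S|\le4\ln N+1$. Its nodes failed without receiving load from outside $S$, so Eq. (11) applies to $S$. The planar Sobolev inequality $\|\varphi\|_2\le C\|\nabla\varphi\|_1$ gives $T(S)\le C|S|^2$. Therefore $c|S|\le C\sigma^2|S|^2$, which proves Eq. (7).

*The constant $\Lambda$ of the rewired lattice:* The square root term in the lower bound matters only for $p\ge(\ln N)^{-2}$. In this range we show that, with probability at least $1/2$,

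$$\Lambda\ge cp/\ln(1/p)\quad\text{and}\quad\langle k^3\rangle\le C.\tag{12}$$

Theorem 2 then completes the lower bound in Eq. (4). We apply Markov's inequality a fixed number of times, with constants large enough that each use fails with probability at most $1/100$. The bound on $\langle k^3\rangle$ is one such use.

**Blocks.** Use $\nu$ blocks with sides $\ell$ or $\ell+1$, where $\ell=\lceil2/\sqrt p\rceil$. Call a block good if the removed links within distance $3\ell$ of it are at mutual distance at least five. A block is bad with probability at most $C\ell^2p^2\le Cp$. By (T1), we may assume that $U$ covers 95% of the lattice and that the hole sizes satisfy $\sum_i\kappa_i^7\le Cp\nu$. The blocks of $U$ then lie in the largest component.

Near a good block, every removed link has a bypass of three links. Let $o_Q$ be the oscillation of $\varphi$ over a block $Q\in U$ and its adjacent blocks. By (T2a),

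$$\sum_{Q\in U}o_Q^2\le C\ln\ell\ \mathcal E(\varphi).\tag{13}$$

**Holes.** With probability $1-o(1)$, the rewiring uses between $pN$ and $5pN$ draws. Join two holes if one of the first $5pN$ draws connects them. Call the resulting groups patches, and let $K$ denote the number of blocks in a patch. The probability of any set of joins is at most the product of the factors $C\kappa_i\kappa_j/\nu$.

We use the tree graph bound [13]. Seven blocks of one patch are spanned by a tree of holes with a bounded number of terminals and branch points. Summing over the interior holes of a path from $i$ to $j$ gives at most

$$\frac{C\kappa_i\kappa_j}{\nu}\sum_{r\ge0}\Big(\frac C\nu\sum_l\kappa_l^2\Big)^r\le\frac{2C\kappa_i\kappa_j}{\nu}.$$

Each terminal or branch point then carries a power of $\kappa$ not exceeding seven. Hence $\sum K^7$, summed over patches, has mean at most $Cp\nu$.

For $Q\in U$, let $M_Q$ be one plus the total size of the patches joined to $Q$ by adjacency or by one of these draws. For any block, let $d_Q$ be four plus the number of ends of these draws in it. The moments of $d_Q$ are bounded. Cauchy–Schwarz, followed by $dK^2\le d^3+K^3$ and $dK^3\le d^2+K^6$, gives $\sum M_Q^2\le C(\sum d_Q^4+\sum K^7)$. We may therefore assume

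$$\sum K^3\le Cp\nu,\qquad\sum_{Q\in U}M_Q^2\le C\nu.\tag{14}$$

**An expanding core.** Mark $\ell^2$ nodes in each block of $U$. With probability $1-o(1)$, at least $pN/2\ge2\nu$ of the first $pN$ draws have both ends marked. Given the removed links and all other draws, they form independent uniform pairs of blocks. Each of them with distinct ends is a link of the network.

With probability $1-o(1)$, this graph on $U$ contains a copy of $G(|U|,2/|U|)$, and hence an expander as in (T3). Choose one uniformly and call it the core. By symmetry, its vertex set is a uniform subset of $U$ given its size, even after conditioning on the weights $M_Q$.

Let $\varphi_Q$ be the value of $\varphi$ at a fixed node of $Q$, and let $\bar\varphi$ be the mean of $\varphi_Q$ over the core. The spectral gap, the degree bound and Eq. (13) give

$$\sum_{Q\in\text{core}}(\varphi_Q-\bar\varphi)^2\le C\ln\ell\ \mathcal E(\varphi).$$

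Order $U$ as in (T4), independently of the draws, and cut the cycle into segments that each start at a core block. The length $r_Q$ of the segment containing $Q$ has a geometric tail, so we may assume $\sum M_Q^2r_Q^2\le C\nu$. By Eq. (13), the squared differences of consecutive values $\varphi_Q$ sum to at most $C\ln\ell\ \mathcal E(\varphi)$. With $x_Q=\max_{v\in Q}|\varphi(v)-\bar\varphi|$, Cauchy–Schwarz along each segment now gives

$$\sum_{Q\in U}x_Q^2/r_Q^2\le C\ln\ell\ \mathcal E(\varphi).\tag{15}$$

**Summation.** The nodes of $V$ in holes form connected sets $Y$. Each lies in one patch and has a link to a node $u_Y$ in $U$. For $v\in Y$ we have $|\varphi(v)-\varphi(u_Y)|^2\le|Y|\mathcal E_Y$, where $\mathcal E_Y$ is the energy of the links touching $Y$. By Eqs. (14) and (15) and Cauchy–Schwarz,

$$\sum_{v\in V}|\varphi(v)-\bar\varphi|\le C\ell^2\sum_{Q\in U}M_Qx_Q+\sum_Y|Y|^{3/2}\mathcal E_Y^{1/2}\le C\big[(\ell^4\ln\ell+\ell^6p)\,\nu\,\mathcal E(\varphi)\big]^{1/2}.$$

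Since $\ell^2\nu\le N\le2n$ and $p\ell^2\le C$, this proves Eq. (12).

*Comparison functions for stable states:* We turn to the upper bound. Fix a stable set and its function $h\ge0$, and call $x$ a *zero* if $h(x)=0$. Every intact node is a zero. By Eq. (2), at any zero $x$ and for any neighbor $y$,

$$h(y)\le\Delta h(x)\le\Theta_x:=\sum_{v\sim x}\theta_v.\tag{16}$$

Call the ends of removed links and of shortcuts *defects*. Away from them, $\Delta$ is the square lattice Laplacian and $\Theta_x$ is a sum of four thresholds. The regions used below are assumed to lie in $V$; this is checked in the last step.

We use a sliding argument. Let $D$ be a finite set without defects, and let $\psi_t$ depend continuously on $t$. Assume that $\Delta\psi_t\ge0$ in $D$, that $\psi_t\le h$ on the outer boundary of $D$, and that initially $\psi_t<0$ at the zeros in $D$. As long as $\psi_t\le0$ at those zeros, the maximum principle gives $\psi_t\le h$ in $D$. So either some $\psi_t$ touches $h$ from below at a zero, or the final function lies below $h$ and is negative at all zeros in $D$.

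A zero $z$ is an *$(s,r)$-contact* if, for some unit vector $e$,

$$h(x)\ge s\big[e\cdot(x-z)-|x-z|^2/r\big]\qquad\text{for }x\in B(z,r).$$

This property persists when $s$ or $r$ is decreased. For $r\ge10$, Eq. (16) shows that it forces $\Theta_z\ge s/2$. By Taylor's formula, a smooth function that touches $h$ from below at $z$ produces an $(s,r)$-contact if its gradient at $z$ is at least $s$ and its Hessian is at most $2s/r$ in $B(z,r)$.

**Lemma 1.** Let $\rho$ be large, let $B(x,10\rho)$ contain no defect, and let $h\ge H>0$ on $B(x,\rho)$. Then either $B(x,5\rho)$ contains a $(c_1H/\rho,\,c_1\rho)$-contact, or it contains no zero and $h\ge c_1H$ on $B(x,4\rho)$. Here $c_1\in(0,1)$ is an absolute constant.

*Proof.* Slide $\psi_t(y)=(H\rho^2/16)(|y-x|^{-2}-t^{-2})$, for $\rho\le t\le5\rho$, in the annulus $\rho/2\le|y-x|\le8\rho$. It is subharmonic because $\Delta|y|^{-2}=4|y|^{-4}+O(|y|^{-6})$. It is at most $H$ on the inner boundary and negative on the outer one. On the circle $|y-x|=t$ its gradient is at least $cH/\rho$, and its Hessian in the annulus is at most $CH/\rho^2$. The two outcomes of sliding give the two alternatives. ∎

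*Pinning by strong nodes:* Weibull thresholds are unbounded. Replacing them by their local maximum would cost a power of $\ln(1/p)$ and hide the correction in Eq. (5). We avoid this loss with a multiscale argument of the kind used for interface depinning [14]. The geometric step is related to the removability of isolated singularities in Bernoulli's free boundary problem [15].

**Lemma 2.** Let $r$ be large and $r^{-1/10}\le\eta\le10^{-3}$. Let $z$ be an $(s,r^{3/2})$-contact with no defect in $B(z,r^{3/2})$. Then at least one of the following holds:

1. There is an $((1-103\eta)s,\,r)$-contact $z'$ with $r^{6/5}\le|z'-z|\le r^{7/5}$.
2. Some $x\in B(z,18r^{6/5})$ has $\Theta_x\ge c\,s\,r^{\eta/5}$.

*Proof.* Put $a=r^{6/5}$ and $b=r^{7/5}$. Use a complex coordinate $\zeta$ with origin $z$, real axis $e$ and unit of length $b$. The contact gives

$$h\ge sb\,(\operatorname{Re}\zeta-\eta|\zeta|^2).\tag{17}$$

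In $D=\{a/b<|\zeta|<1,\ |\arg\zeta|<2\pi/3\}$, slide $\psi_t=sb\,g_t$ for $0\le t\le\eta$, where

$$g_t=\operatorname{Re}(\zeta^{1-t})+20\eta\operatorname{Re}(\zeta^2-3\zeta)+\eta|\zeta|^2-2(a/b)^{1-t}.$$

The polynomial terms contribute $4s\eta/b$ to $\Delta\psi_t$. The first term is harmonic in the continuum and contributes $O(s(b/a)^\eta a^{-3})$, which is much smaller. So $\Delta\psi_t\ge0$.

Next, $\psi_t\le h$ at the nodes outside $D$ that lie within distance $r$ of it:

- Near the inner arc, $g_t\le1.1|\zeta|^{1-t}-2(a/b)^{1-t}<0$.
- Near the straight sides, $g_t\le(-0.4+0.1)|\zeta|^{1-t}<0$.
- Near the outer arc, $\operatorname{Re}(\zeta^{1-t})\le\operatorname{Re}\zeta+3\eta$. If $\operatorname{Re}\zeta<-1/10$, this gives $g_t<0$. Otherwise $\operatorname{Re}(\zeta^2-3\zeta)\le-1/2$, so $g_t\le\operatorname{Re}\zeta-5\eta$ and Eq. (17) applies.

At a zero in $D$, Eq. (17) gives $\xi:=\operatorname{Re}\zeta\le\eta|\zeta|^2$. Hence

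$$g_0\le\xi(1-60\eta+40\eta\xi)-19\eta|\zeta|^2<0,$$

and sliding can start.

If $\psi_t$ touches $h$ at a zero $z'$, its gradient there is at least $(1-103\eta)s|\zeta|^{-t}$. Its Hessian in $B(z',r)$ is at most $Cs|\zeta|^{-t}/a$. Since $a\gg r$ and $|\zeta|<1$, the first alternative holds.

Otherwise $h\ge\psi_\eta$ in $D$. On $B(z+8ae,2a)$ this gives $h\ge sa(b/a)^\eta=sar^{\eta/5}$. Apply Lemma 1 to this disc. Since $z$ is a zero within five radii of its center, there is a contact of slope $csr^{\eta/5}$, which gives the second alternative. ∎

**Lemma 3.** There is a constant $s_*$ with the following property. For every large $r$ and every node $z$, there is an increasing event of the thresholds in $B(z,r)$, of probability at most $r^{-60}$, that must occur if $z$ is an $(s_*,r)$-contact and $B(z,r)$ contains no defect. When it occurs we call $z$ *$r$-hard*.

*Proof.* Fix a large $r_0$ and put

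$$r_{j+1}=r_j^{3/2},\qquad\eta_j=\frac{10^{-3}}{(j+1)^2},\qquad s_j=s_*\prod_{i\ge j}(1-103\eta_i)\ge s_*/2.$$

Compute $\Theta$ on the regular lattice, and let $E_0(z)=\{\Theta_z\ge s_*/4\}$. Let $E_{j+1}(z)$ be the union of two events:

- $E_j(z)$ and $E_j(z')$ both occur, for some $z'$ with $r_j^{6/5}\le|z'-z|\le r_j^{7/5}$;
- the second alternative of Lemma 2 holds with $(s,r,\eta)=(s_{j+1},r_j,\eta_j)$.

By induction, $E_j(z)$ is increasing and depends only on $B(z,r_j)$. By Lemma 2 and induction, it is forced by an $(s_j,r_j)$-contact at $z$ with no defect in that disc. The events $E_j(z)$ and $E_j(z')$ above are independent, so $P_j=P(E_j(z))$ satisfies

$$P_{j+1}\le Cr_j^3\Big[P_j^2+\exp\!\big(-(cs_*r_j^{\eta_j/5})^m\big)\Big].$$

The sequence $r_j^{\eta_j/5}$ grows faster than any power of $\ln r_j$. For large $s_*$, therefore, $P_0\le r_0^{-100}$ and the exponential is at most $r_j^{-200}$ for all $j$. Induction gives $P_j\le r_j^{-100}$. Take $j$ with $r_j\le r<r_{j+1}$. ∎

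*Growth of a crack through the rewired links:* Let $R$ be large, and assume that for a small constant $\varepsilon$

$$p\le\bar p:=\varepsilon R^{-2}\ln R,\qquad R(\ln R)^{1+1/m}\ln(1/p)\le\varepsilon\ln N.\tag{18}$$

With probability at least $1-1/N$, all shortcut ends are among the first $\mathrm{Poisson}(20\bar pN)$ nodes of the infinite sequence of draws. These nodes form a Poisson process independent of the removed links and the thresholds. From now on we count all of them as defects. A *group* is one such point or the two ends of one removed link.

Put $\rho=R^{1/10}$ and use blocks with sides between $R$ and $2R$. For a small constant $\delta$, call a block good if, within distance $20R$ of it:

- no node is $c_1\rho$-hard;
- the groups are at mutual distance at least $R^{1/4}$;
- there are at most $\delta\ln R$ groups.

If $\varepsilon$ is small compared with $\delta$, Lemma 3 and a Chernoff bound show that a block is bad with probability at most $CR^{-4}+C\bar p^2R^{5/2}+R^{-2}\le R^{-1.4}$. Call a region *cracked* if all its zeros lie within distance $20\rho$ of a defect.

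**Lemma 4.** There is a constant $C_2\ge1$ such that the following holds at $\sigma=C_2/R$. If $x_0$ lies in a good block and $B(x_0,R)$ is cracked, then $B(x_0,5R)$ is cracked.

*Proof.* Suppose not. Among the zeros farther than $20\rho$ from all defects, let $z$ be nearest to $x_0$, at distance $t\in(R,5R]$. Let $D$ be the open disc of radius $t$ about $x_0$, and let $O_i$ be the $20\rho$-neighborhoods of groups that meet $D$.

Both $h$ and $h_0(x)=\sigma(t^2-|x-x_0|^2)/4$ have Laplacian $-\sigma$ in $D\setminus\bigcup O_i$. Since $h\ge0$ and $h_0\le0$ outside $D$, stopping a planar random walk gives

$$h(u)\ge h_0(u)-\sum_i\max_{O_i}h_0\cdot P_u(\text{hit }O_i\text{ before leaving }D).\tag{19}$$

Take $u$ at depth between $\rho$ and $3\rho$ in $D$, and at distance $d_i\ge M\rho$ from every group, where $M$ is a large constant. Then $h_0(u)\ge\sigma t\rho/4$ and $\max_{O_i}h_0\le C\sigma td_i$.

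By (T2b), the walk travels a distance $d_i/2$ inside $D$ with probability at most $C\rho/d_i$. From distance between $d_i/2-1$ and $2d_i$ of the group, it leaves $D$ before coming within $d_i/4$ with probability at least $c$, because a half plane outside $D$ lies within $2d_i$ of the group. The expected number of such approaches is thus bounded. By (T2c), each reaches $O_i$ with probability at most $C/\ln(d_i/\rho)$.

All groups except possibly one have $d_i\ge R^{1/4}/3$. The sum in Eq. (19) is therefore at most

$$C\sigma t\rho\sum_i\frac1{\ln(d_i/\rho)}\le C\sigma t\rho\Big(\frac1{\ln M}+\delta\Big).$$

Fix $M$ large and $\delta$ small. Then $h(u)\ge\sigma t\rho/8\ge C_2\rho/8$.

At most one group is near $z$, so there is a disc $B(x,\rho)$ of such nodes $u$ with $|x-z|\le10M\rho$. Join $x$ to $z$ by at most $CM$ steps of length at most $\rho$, staying farther than $10\rho$ from the defects. Apply Lemma 1 at each step. The lower bound on $h$ loses a factor $c_1$ each time. For large $C_2$, any contact encountered has slope at least $s_*$ and would be $c_1\rho$-hard, which is excluded. So the second alternative of Lemma 1 holds all the way to $z$. This contradicts $h(z)=0$. ∎

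*Nucleation in a funnel:* Keep $\sigma=C_2/R$. Put $X=(10\ln R)^{1/m}$ and, in this step, $\ell=\lceil C_3XR\rceil$ with $C_3$ large. Let $J$ be the least integer with $2^J\ge200R$. Consider the chambers

$$\{j\ell<x_1\le(j+1)\ell,\ \ 1\le x_2\le2^j\},\qquad j=0,\dots,J.$$

They form a *funnel* if the following holds in an enclosing rectangle with margin $2^J$:

- All links leaving a chamber are removed, except the bottom link between consecutive chambers and one exit link in the middle of the right wall of chamber $J$.
- There are no other removed links and no Poisson points.
- All thresholds are at most $X$, and those in chambers $0$ and $1$ are below $\sigma$.

This requires at most $C\ell J$ specified removals, and the other conditions have probability at least $e^{-C\ell J}$. By Eq. (18), a funnel occurs at a given position with probability at least $\exp[-C\ell J\ln(1/p)]\ge N^{-1/2}$.

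We claim that no chamber contains a zero. This is true for chamber $0$, since its nodes and their neighbors have all failed. Suppose it is true up to chamber $j$. Summing Eq. (1) over these chambers shows that $h$ drops by $Z\ge\sigma\ell2^j$ along the link into chamber $j+1$. That chamber has width $w=2^{j+1}$, so $Z\ge C_3Xw/2$. By Eq. (16), $\Delta h\le4X$ at every zero, so the entrance node $y$ is not a zero.

Extend $h$ from this chamber by even reflection in its left, bottom and top walls. Suppose that the zero nearest to $y$ is at distance $t\le10w$. In the open disc of radius $t$, the extended function is superharmonic and has a source at least $Z$ at $y$. Comparison with the Green function and (T2d) give $\Delta h\ge cZ/t>4X$ at that zero, which is impossible.

The first column containing a zero, if there is one, therefore has index $k>9w$. In the earlier columns, $h$ dominates the solution with source $Z$ at $y$, reflecting walls, and value zero on column $k$. By separation of variables, the flux of that solution into row $i$ of column $k$ is

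$$\frac Zw\left[1+2\sum_{q=1}^{w-1}\cos\frac{\pi q}{2w}\cos\frac{\pi q(i-\frac12)}{w}\,\frac{\cosh(\omega_q/2)}{\cosh(\omega_q(k-\frac12))}\right],$$

where $\cosh\omega_q=2-\cos(\pi q/w)$. Since $\omega_q\ge q/w$, the last ratio is at most $2e^{-8q}$. The flux is thus at least $Z/(2w)>4X$, which is again impossible. This proves the claim.

The reflection argument applies once more at the exit link, now with a single wall. It shows that the half disc of radius $50R$ in front of the exit contains no zero. In particular, $B(x_0,R)$ is cracked for the point $x_0$ at distance $40R$ in front of the exit.

*Completion of the upper bound:* Condition on a funnel. The site and link variables remain independent, and to the right of its last wall the conditioning only forbids defects and lowers thresholds. Blocks at least $21R$ to the right of the wall are therefore still bad with probability at most $R^{-1.4}$. By the Peierls argument in this half plane, with probability at least $1/2$ the block of $x_0$ starts a path of good blocks that reaches a distance of $(\ln N)^2$ blocks.

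There is room for $cN/(\ln N)^{10}$ independent trials, each succeeding with probability at least $N^{-1/2}/2$. So one succeeds with probability at least $1-1/N$. Its path is too long to lie in a hole of (T1), and hence it belongs to $U$.

By (T1) and Markov's inequality, $U$ covers more than half of the lattice except with probability $CR^{-1.4}$. Removed links are isolated in and around good blocks. Hence $U$, its surroundings used in Lemma 4, and the funnel all lie in $V$, as was assumed.

Suppose that all these events occur and that a stable set exists at some $\sigma\ge C_2/R$. It is also stable at $C_2/R$. Starting from the funnel, Lemma 4 shows that every block of $U$ is cracked. All intact nodes therefore lie in the set $I$ made up of the holes and the $20\rho$-neighborhoods of the defects. Equation (3) yields

$$\sigma_c\le\frac{C_2}R+\frac2N\sum_{v\in I}\theta_v.$$

Each node lies in $I$ with probability at most $CR^{-1.4}+C\bar p\rho^2\le CR^{-1.4}$. By Hölder's inequality, the last term has mean at most $CR^{-1.3}$. The exceptional events have total probability at most $CR^{-1.4}$. On them, Eq. (3) bounds $\sigma_c$ by the mean threshold in $V$, so they also contribute at most $CR^{-1.3}$. Hence $\langle\sigma_c\rangle\le C/R$.

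Finally, take

$$R=c\,\min\left\{\sqrt{\frac{\ln(1/p)}p},\ \frac{\ln N}{\ln(1/p)\,(\ln\ln N)^{1+1/m}}\right\}$$

with $c$ small. If $R$ exceeds a sufficiently large constant, Eq. (18) holds and the upper bound in Eq. (4) follows. Otherwise it follows from $\langle\sigma_c\rangle\le\langle\theta\rangle$. This completes the proof of Theorem 1. ∎

## Data availability

The study is analytical. No simulations were run and no data were generated.
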